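\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\inte}{\operatorname{int}}

\title[From countable and entropy expansivity to expansivity]{From countable and entropy expansivity to expansivity under the shadowing property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how far a transitive homeomorphism with the shadowing property and a weak form of expansivity can be from a topologically hyperbolic one. If a single transitive point has a countable dynamical ball, then the dynamics on the set of transitive points is conjugate to that of a shift of finite type on its transitive points. On closed manifolds of dimension at most four, either this hypothesis or entropy expansivity implies expansivity on the whole manifold, and in dimensions two and three the homeomorphism is conjugate to a hyperbolic toral automorphism. On general spaces expansivity can fail: we construct mixing $2$-expansive homeomorphisms with the shadowing property that are not expansive. These results strengthen two theorems of Artigue, Carvalho, Cordeiro and Vieitez and answer a question of Carvalho and Cordeiro.
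\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Much of the theory of hyperbolic diffeomorphisms follows from two topological properties, expansivity and shadowing \cite{AH}. One way to test the limits of this theory is to keep shadowing and let the dynamical balls
$$\Gamma_\eps(x)=\{y\in X;\ d(f^i(x),f^i(y))\leq\eps \text{ for every } i\in\Z\}$$
be finite, countable or of zero entropy instead of trivial. Without transitivity this gives new dynamics: Carvalho and Cordeiro \cite{CC} found $2$-expansive homeomorphisms with shadowing and infinitely many chain recurrent classes. In this paper we ask what is new in the transitive case. Definitions are recalled in Section 2.

Let $T^+$ and $T^-$ be the sets of points whose $\omega$-limit set, respectively $\alpha$-limit set, is the whole space, and let $T=T(f)=T^+\cap T^-$. Artigue, Carvalho, Cordeiro and Vieitez \cite{ACCV2} proved that a transitive countably expansive homeomorphism with shadowing is expansive on $T$, in the sense of item (1) below. Our first result assumes countability at one point only, and it identifies the dynamics on $T$.

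\begin{mainthm}\label{A}
Let $f\colon X\to X$ be a transitive homeomorphism of a compact metric space with the shadowing property. If $\Gamma_a(p)$ is countable for some $p\in T^+$ and some $a>0$, then:
\begin{enumerate}
\item there is $\eps>0$ such that $W^s_\eps(x)\subset W^s(x)$ for $x\in T^+$, $W^u_\eps(x)\subset W^u(x)$ for $x\in T^-$, and $\Gamma_\eps(x)=\{x\}$ for $x\in T$;
\item there are an irreducible shift of finite type $\sigma\colon\Sigma\to\Sigma$, with the same topological entropy as $f$, and a homeomorphism $\phi\colon T(\sigma)\to T(f)$ such that $\phi\circ\sigma=f\circ\phi$.
\end{enumerate}
\end{mainthm}

In particular, the entropy of $f$ is the logarithm of an algebraic integer. The hypothesis on $p$ is clearly necessary for (1). It cannot be replaced by entropy expansivity: Kawaguchi \cite{Kaw} constructed a mixing entropy expansive homeomorphism of a totally disconnected space that has the shadowing property and no trivial dynamical ball.

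The main problem is whether expansivity extends from $T$ to the whole space. This is known under the stronger L-shadowing property \cite{ACCV1}. It is also known on surfaces, where the second theorem of \cite{ACCV2} shows that a non-wandering homeomorphism with shadowing is conjugate to an Anosov diffeomorphism if it is countably expansive, or if it is both entropy expansive and cw-expansive. The recent work \cite{ACOS} on cw-hyperbolic systems also concerns surfaces, and there the intersection of stable and unstable continua is part of the hypothesis. We remove the cw-expansivity assumption and reach dimensions three and four.

Let $d_s$ be the supremum of the topological dimensions of the continua $C$ with $\diam f^i(C)\to0$ as $i\to+\infty$, and define $d_u$ likewise for $i\to-\infty$.

\begin{mainthm}\label{B}
Let $f\colon M\to M$ be a homeomorphism of a closed connected manifold of dimension $n\in\{2,3,4\}$, with the shadowing property and $\Omega(f)=M$. The following are equivalent:
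\begin{enumerate}
\item $f$ is expansive,
\item $f$ is countably expansive,
\item $f$ is entropy expansive,
\item $\Gamma_a(p)$ is countable for some $p\in T^+$ and some $a>0$.
\end{enumerate}
If $n\leq3$, they hold if and only if $f$ is conjugate to a hyperbolic automorphism of $\mathbb{T}^n$. Conditions (1)--(4) remain equivalent for $n\geq5$ provided that
\begin{equation}\label{dim}
d_s+d_u\leq n\qquad\text{or}\qquad\max\{d_s,d_u\}\geq n-1.
\end{equation}
\end{mainthm}

As in the work of Vieitez \cite{V} and of Artigue, Brum and Potrie \cite{ABP}, we obtain intersections of stable and unstable continua by algebraic topology. Those papers start from an expansive homeomorphism with dense topologically hyperbolic periodic points. We have neither assumption, and instead use a bound for the dimension of the local spaces of stable and unstable continua.

We have not been able to remove condition \eqref{dim}.

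\begin{question}
Are conditions (1)--(4) of Theorem \ref{B} equivalent in every dimension?
\end{question}

A counterexample would need $3\leq d_s,d_u\leq n-2$ and $d_s+d_u>n$. Some hypothesis on the space is necessary, even for the mildest generalization of expansivity.

\begin{mainthm}\label{C}
There are topologically mixing $2$-expansive homeomorphisms with the shadowing property that are not expansive, both on the Cantor set and on a one-dimensional continuum.
\end{mainthm}

This answers Question 1 of \cite{CC}, which asks for a mixing $N$-expansive homeomorphism that is not expansive. The construction is Example \ref{example}, at the end of the paper.

\section{Definitions and Proofs}

Let $f$ be a homeomorphism of a compact metric space $(X,d)$. We write $y\in W^s_c(x)$ if $d(f^i(x),f^i(y))\leq c$ for all $i\geq0$, and $y\in W^s(x)$ if this distance tends to zero as $i\to+\infty$. The sets $W^u_c(x)$ and $W^u(x)$ are defined using $f^{-1}$. The dynamical balls are the closed balls of the complete metric
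$$D(x,y)=\sup_{i\in\Z}d(f^i(x),f^i(y)).$$
We call $f$ \emph{expansive}, \emph{$N$-expansive}, \emph{countably expansive} or \emph{cw-expansive} if, for some $c>0$, every $\Gamma_c(x)$ is respectively a point, a set of at most $N$ points, countable or totally disconnected. It is \emph{entropy expansive} if there is $c>0$ such that, for all $x$ and all $\eps>0$, the maximal cardinality of an $(m,\eps)$-separated subset of $\Gamma_c(x)$ grows subexponentially in $m$.

A sequence with $d(f(x_i),x_{i+1})\leq\delta$ for all $i$ is a \emph{$\delta$-chain} if it is finite, and a \emph{$\delta$-pseudo orbit} if it is indexed by $\Z$. The \emph{shadowing property} means that for each $\eps>0$ there is $\delta>0$ such that every $\delta$-pseudo orbit stays within $\eps$ of some orbit. If $f$ is transitive, then $T$ is dense.

We will use countable and entropy expansivity through the following property, whose name is borrowed from symbolic dynamics \cite{LM}.

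\begin{definition}
We say that $f$ has \emph{no $c$-diamonds} if for every $\eps>0$ there is $\delta>0$ such that any two $\delta$-chains $(x_i)_{i=0}^m$ and $(y_i)_{i=0}^m$ with
$$d(x_0,y_0)\leq\delta,\qquad d(x_m,y_m)\leq\delta,\qquad \max_i d(x_i,y_i)\leq c$$
satisfy $\max_i d(x_i,y_i)\leq\eps$.
\end{definition}

This property passes to $f^{-1}$, and it implies that
\begin{equation}\label{asym}
\Gamma_c(x)\cap W^s(x)\cap W^u(x)=\{x\}\quad\text{for every }x\in X.
\end{equation}
The next lemma is a form of the horseshoe argument of \cite{ACCV1}. Its entropy expansive case is essentially \cite[Theorem 1.4]{Kaw}.

\begin{lemma}\label{diamonds}
Let $f$ be transitive with the shadowing property. If $f$ is entropy expansive with constant $a$, or if $\Gamma_a(p)$ is countable for some $p\in T^+$, then $f$ has no $c$-diamonds for $c=a/3$.
\end{lemma}

\begin{proof}
Suppose that the definition fails for some $\eps$, necessarily smaller than $c$. Choose $\eta>0$ such that $\eta$-pseudo orbits are $\eps/8$-shadowed. Take two chains violating the definition with $\delta$ very small, and shadow the first one. We obtain a point $w$ and an $\eta$-chain $(y_i)_{i=0}^{m-1}$ such that
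$$d(w,y_0)<\eta,\quad d(f(y_{m-1}),f^m(w))<\eta,\quad \eps/2<\max_{0\leq i<m}d(f^i(w),y_i)<2c.$$
These inequalities hold for all $w$ in a non-empty open set $O$.

Suppose that $f^{n_j}(q)\in O$ for $j\in\N$, where $n_{j+1}>n_j+m$. Given $J\subset\N$, modify the orbit of $q$ by writing $y_0,\dots,y_{m-1}$ in the positions $n_j,\dots,n_j+m-1$ for each $j\in J$. The result is $\eps/8$-shadowed by a point $q_J\in\Gamma_a(q)$. If $j$ belongs to exactly one of $J$ and $J'$, then the orbits of $q_J$ and $q_{J'}$ are more than $\eps/4$ apart at some time in $[n_j,n_j+m)$.

Taking $q=p\in T^+$ shows that $\Gamma_a(p)$ is uncountable. We may also take for $q$ a point shadowing a sufficiently fine periodic pseudo orbit through $w$. Then we can choose $n_j=jL$ for some $L>m$, and $\Gamma_a(q)$ has entropy at least $(\log2)/L$. So both hypotheses fail.
\end{proof}

Item (1) of Theorem \ref{A} now follows the argument of \cite{ACCV2}. For item (2) we code by pseudo orbits, as in Bowen's construction of Markov partitions \cite{Bo}.

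\begin{proof}[Proof of Theorem \ref{A}]
Let $c$ be given by Lemma \ref{diamonds}. The set $\{y;\ D(p,y)<a\}$ is countable and open in $(X,D)$, so by Baire's theorem it has an isolated point $z$. Thus $\Gamma_\eps(z)=\{z\}$ for some $0<\eps\leq c$.

Let $x\in T^+$ and $y\in W^s_\eps(x)$, and choose $n_k\to\infty$ with $f^{n_k}(x)\to z$. Every limit point of $f^{n_k}(y)$ belongs to $\Gamma_\eps(z)$, so $f^{n_k}(y)\to z$. The absence of diamonds, applied between consecutive times $n_k$, gives $y\in W^s(x)$. The unstable case is symmetric, and \eqref{asym} completes the proof of (1).

For (2), put $\gamma=\eps/6$ and choose $\delta$ such that $\delta$-pseudo orbits are $\gamma$-shadowed. Fix a finite set $\mathcal A\subset X$. A \emph{path} is a $\delta$-chain or $\delta$-pseudo orbit in $\mathcal A$, and a \emph{code} of $x\in T$ is a path $(\xi_i)_{i\in\Z}$ with $d(\xi_i,f^i(x))\leq\gamma$ for all $i$. We take $\mathcal A$ so dense that every $x\in T$ has a code. By shadowing and (1),
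\begin{equation}\label{gap}
\text{a bi-infinite path within $3\gamma$ of the orbit of $x\in T$ is a code of $x$.}
\end{equation}
Let $I(x)=\{\xi_0;\ \xi\text{ is a code of }x\}$.

We claim that $I$ is locally constant on $T$. A limit of codes is a code, so $I(y)\subset I(x)$ for $y\in T$ near $x$. Hence a value of $I$ of least cardinality is taken on a non-empty relatively open set $O\subset T$. Let $\xi$ be a code of $x\in T$ and choose $l<0<m$ with $f^l(x),f^m(x)\in O$. If $y\in T$ is near $x$, then $f^l(y),f^m(y)\in O$, so $y$ has codes $\xi'$ and $\xi''$ with $\xi'_l=\xi_l$ and $\xi''_m=\xi_m$. Follow $\xi'$ until time $l$, then $\xi$ until time $m$, and then $\xi''$. For $y$ close enough to $x$ this path is a code of $y$, by \eqref{gap}. So $\xi_0\in I(y)$, which proves the claim.

The map $\kappa(x)=(I(f^i(x)))_{i\in\Z}$ is therefore continuous on $T$. Let $Y$ be the subshift $\overline{\kappa(T)}$, and note that $\kappa(T)\subset T(\sigma|_Y)$. Say that $x\in X$ \emph{follows} a sequence $(s_i)$ of values of $I$ if all points of $s_i$ are within $3\gamma$ of $f^i(x)$, for every $i$. This is a closed relation, and by (1) the only point following $\kappa(y)$ is $y$. Consequently $\kappa$ is a homeomorphism onto its image.

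We now show that $Y$ is sofic and that $\kappa(T)=T(\sigma|_Y)$. Let $Y'$ consist of the sequences $(s_i)$ such that:
\begin{itemize}
\item[(a)] each pair $(s_i,s_{i+1})$ has the form $(I(x),I(f(x)))$ for some $x\in T$;
\item[(b)] if a path $\xi_l,\dots,\xi_m$ has $\xi_l\in s_l$, $\xi_m\in s_m$ and $d(\xi_i,s_i)\leq2\gamma$ for all $i$, then $\xi_i\in s_i$ for all $i$.
\end{itemize}
The words violating (b) are recognized by a finite automaton, which guesses the path and records whether it has left the sets $s_i$. So $Y'$ is sofic. Joining paths as above and using \eqref{gap}, we get $\kappa(T)\subset Y'$. Lift a point of $\kappa(T)$ to a finite graph presenting $Y'$. The lift eventually stays in one irreducible component, and this component presents an irreducible sofic shift $Y''$ with $Y\subset Y''\subset Y'$.

Let $s\in T(\sigma|_{Y''})$. By (a), each element of each $s_j$ lies on a bi-infinite path with $\xi_i\in s_i$ for all $i$. Let $x$ shadow one of these paths. Since $\diam s_i\leq2\gamma$, the point $x$ follows $s$. Both half-orbits of $s$ accumulate on every $\kappa(y)$, so both half-orbits of $x$ accumulate on every $y\in T$. Thus $x\in T$, and \eqref{gap} gives $s_i\subset I(f^i(x))$ for all $i$. Equality holds whenever $s_i$ is a value of $I$ of largest cardinality, and this happens for arbitrarily large positive and negative $i$. Applying (b) to the codes of $x$ between such times gives $s=\kappa(x)$. Hence $Y''=Y$ and $\kappa(T)=T(\sigma|_Y)$.

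Let $\pi\colon\Sigma\to Y$ be the minimal right-resolving presentation of $Y$. Then $\Sigma$ is an irreducible shift of finite type with the entropy of $Y$, and each point of $T(\sigma|_Y)$ has exactly one preimage, which belongs to $T(\sigma|_\Sigma)$ \cite[Section 9.1]{LM}. As $\pi$ is closed, $\phi=\kappa^{-1}\circ\pi$ is the desired conjugacy.

Finally, the Parry measure of $\Sigma$ is carried by $T(\sigma|_\Sigma)$, so $h_{top}(f)\geq h_{top}(\sigma|_\Sigma)$. Every point of $X$ follows some element of $Y$, and points following the same word of length $m$ remain $c$-close during $m$ iterates. Given $\eps'>0$, take $\delta'$ from the absence of diamonds and cover $X$ by $k$ sets of diameter at most $\delta'$. A point of an $(m,\eps')$-separated set is determined by its word and by the sets visited at times $0$ and $m-1$. So such a set has at most $k^2$ times as many elements as $Y$ has words of length $m$. This gives the reverse inequality.
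\end{proof}

We turn to Theorem \ref{B}. The following lemma is the reason why cw-expansivity need not be assumed.

\begin{lemma}\label{cw}
If $f$ has no $c$-diamonds, then every continuum $C$ with $\diam f^i(C)\leq c$ for all $i\in\Z$ is a point.
\end{lemma}

\begin{proof}
Given $\eps>0$, take the corresponding $\delta$ and cover $X$ by $k$ sets of diameter at most $\delta$. Consider $k^2+1$ points of $C$. For each $N$, two of them are $\delta$-close at both times $-N$ and $N$, and hence $\eps$-close in between. One pair occurs for infinitely many $N$, so its $D$-distance is at most $\eps$. Thus $(C,D)$ is totally bounded. Being complete, it is compact. So $D$ and $d$ define the same topology on $C$, and $(C,D)$ is connected.

For $x,y\in C$ we can therefore find $x=p_0,\dots,p_m=y$ in $C$ with $D(p_j,p_{j+1})\leq\delta$. Comparing the $\delta$-chains $(f^i(x))_{|i|\leq m}$ and $(f^i(p_{m-|i|}))_{|i|\leq m}$ gives $d(x,y)\leq\eps$. As $\eps$ is arbitrary, $x=y$.
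\end{proof}

From here until the proof of Theorem \ref{B}, \emph{$f$ is a homeomorphism without $c$-diamonds of a closed manifold $M$ of dimension $n\geq2$}. Put $e=c/3$. A continuum $C$ is \emph{stable} if $\diam f^i(C)\leq e$ for all $i\geq0$, and \emph{unstable} if this holds for all $i\leq0$. Both families are compact in the Hausdorff metric. Lemma \ref{cw} has two standard consequences (see Kato \cite{Kato}).
\begin{itemize}
\item[(K1)] The diameters of the forward iterates of stable continua tend to zero uniformly, and so do those of the backward iterates of unstable continua.
\item[(K2)] There is $0<r<e$ such that every continuum $C$ with $\diam C\leq r$ and $\diam f^N(C)\leq r$ satisfies $\diam f^i(C)<e$ for $0\leq i\leq N$.
\end{itemize}
Indeed, if either statement failed, a limit of suitable iterates would contradict Lemma \ref{cw}. For (K2) one first passes to a subcontinuum with $\max_{0\leq i\leq N}\diam f^i(C)=e$.

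A \emph{box} is a set $K\subset M$ homeomorphic to an $n$-simplex, with $\diam K<r$. By (K1) and (K2), the union of two intersecting stable continua in $K$ is stable. So lying in a common stable continuum contained in $K$ is a closed equivalence relation on $K$. Its classes $S(x)$ are stable continua and depend upper semicontinuously on $x$. We denote by $\pi_s\colon K\to A$ the map onto the quotient, which is a compact metrizable space. Unstable continua define $U(x)$ and $\pi_u\colon K\to B$ in the same way. By \eqref{asym} we have $S(x)\cap U(x)=\{x\}$, so
$$(\pi_s,\pi_u)\colon K\to A\times B\quad\text{is an embedding.}$$

The next lemma is in the spirit of Ma\~n\'e's dimension estimate \cite{Ma}. The union argument in its proof comes from the theory of asymptotic dimension \cite{BD}.

\begin{lemma}\label{leaf}
For every box, $\dim A\leq d_u$ and $\dim B\leq d_s$.
\end{lemma}

\begin{proof}
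We prove the first inequality. A \emph{$\lambda$-walk} is a finite sequence whose consecutive terms are at distance at most $\lambda$. Call a subset of a metric space \emph{$(\lambda,\mu)$-colorable} if it can be colored with $d_u+1$ colors so that monochromatic $\lambda$-walks have diameter at most $\mu$. We use two facts.
\begin{itemize}
\item[(i)] For each $\mu>0$, a compact subset of $M$ of dimension at most $d_u$ has a neighborhood that is $(\lambda,\mu)$-colorable for some $\lambda>0$. Indeed, the set is covered by $d_u+1$ finite families of arbitrarily small closed sets, each family being pairwise disjoint.
\item[(ii)] If $F_j$ is $(\lambda_j,\mu_j)$-colorable for $j=1,2$ and $\mu_2+2\lambda_2\leq\lambda_1$, then $F_1\cup F_2$ is $(\lambda_2,\mu_1+2\lambda_1)$-colorable. Indeed, use the given colorings on $F_1$ and $F_2\setminus F_1$. In a monochromatic $\lambda_2$-walk that meets $F_1$, the terms in $F_1$ form a $\lambda_1$-walk, and every other term is within $\lambda_1$ of one of them.
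\end{itemize}
Since $K$ is locally connected, its topology is induced by each of the metrics
$$\varrho_N(x,y)=\inf\{\diam f^N(C);\ C\subset K\text{ is a continuum containing }x\text{ and }y\}.$$
Call a sequence $(F_N)$ of subsets of $K$ \emph{thin} if for each $\mu>0$ there is $\lambda>0$ such that $F_N$ is $(\lambda,\mu)$-colorable in $\varrho_N$ for all large $N$. By (ii), finite unions of thin sequences are thin.

We claim that $F_N=K\cap f^{-N}(B_{r/4}(z))$ is thin for each $z\in M$. Let $\mathcal C_N$ be the compact family of continua with $\diam f^{-i}(C)\leq e$ for $0\leq i\leq N$. These families decrease to the family of unstable continua. Given $\mu$, fact (i) and compactness yield $\lambda<\min\{r,\mu\}/8$ such that, for large $N$, every member of $\mathcal C_N$ is $(\lambda,\mu/2)$-colorable in $d$. If $L$ is a component of $K\cap f^{-N}(\overline{B_{r/2}(z)})$, then $f^N(L)\in\mathcal C_N$ by (K2). Color each such $L$ by pulling back a coloring of $f^N(L)$.

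In a $\lambda$-walk of $(F_N,\varrho_N)$, consecutive terms are joined by continua in $K$ whose images under $f^N$ have diameter at most $2\lambda$. So the walk lies in a single component $L$. If it is monochromatic, the union of these continua has an image of diameter at most $\mu/2+4\lambda\leq\mu$. This proves the claim.

Covering $M$ by finitely many balls, we find that the constant sequence $K$ is thin. Take $\mu=r/2$, the corresponding $\lambda$, and $N$ large. Split each color into its classes of points joined by $\lambda$-walks, and take closures. The pieces of one color are at $\varrho_N$-distance at least $\lambda$ from each other, so they are finitely many. By (K1), each $S(x)$ has $\varrho_N$-diameter less than $\lambda$. Hence the images of the pieces form a finite closed cover of $A$ of multiplicity at most $d_u+1$.

It remains to see that the mesh of these covers tends to zero. If $\varrho_N(x_N,y_N)\leq r/2$, then by (K2) the two points lie in a continuum $C_N\subset K$ with $\diam f^i(C_N)\leq e$ for $0\leq i\leq N$. Every limit of the $C_N$ is stable, so the distance from $\pi_s(x_N)$ to $\pi_s(y_N)$ tends to zero.
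\end{proof}

We use \v{C}ech cohomology with coefficients in $\Z_2$, for which we refer to \cite{Br,Iv}. Recall that if $Z$ is a locally compact separable metric space, then
\begin{equation}\label{onto}
H^k_c(Z)\to H^k_c(Z')\text{ is onto whenever $Z'\subset Z$ is closed and $\dim Z\leq k$.}
\end{equation}
For $P$ open in a box $K$ we have $H^*_c(P)=H^*(K,K\setminus P)$. A pair $(P,Q)$ of open subsets of $K$ is \emph{admissible} if $P\cap Q\subset\inte K$. For $\alpha\in H^*_c(P)$ and $\beta\in H^*_c(Q)$, we then let $\alpha\cdot\beta$ be the image of the degree $n$ part of $\alpha\smile\beta$ under
$$H^n_c(P\cap Q)\to H^n_c(\inte K)=\Z_2.$$
This pairing is compatible with inclusions of admissible pairs, and it vanishes if $P\cap Q=\emptyset$.

\begin{definition}
A point $x\in\inte K$ is a \emph{crossing point} of $K$ if the pairing is non-zero for every admissible pair with $P\supset S(x)$ and $Q\supset U(x)$.
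\end{definition}

It suffices to check this when $P=\pi_s^{-1}(A')$ and $Q=\pi_u^{-1}(B')$, where $A'$ and $B'$ are small open neighborhoods of $\pi_s(x)$ and $\pi_u(x)$.

To each $z\in M$ we attach the following data. Choose a box $K$ with $z\in\inte K$ and a triangulation of $K$. Let $P_z$ be the complement of the union of the closed simplices that miss $S(z)$, and define $Q_z$ likewise from $U(z)$. Since $S(z)\cap U(z)=\{z\}$, we can take the triangulation so fine that $(P_z,Q_z)$ is admissible. The groups $H^*_c(P_z)$ and $H^*_c(Q_z)$ are finite, and
$$V_z=\{x\in K;\ S(x)\subset P_z\text{ and }U(x)\subset Q_z\}$$
is an open neighborhood of $z$ contained in $\inte K$.

This finiteness turns crossing points into a finite cover by rectangles, like the covers of Fried's finitely presented systems \cite{Fr}. Such a cover forces expansivity.

\begin{proposition}\label{exp}
If crossing points are dense in the interior of every box, then $f$ is expansive.
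\end{proposition}

\begin{proof}
Fix $z\in M$. For $x\in V_z$, let $\mathcal S(x)\subset H^*_c(P_z)$ be the intersection of the images of $H^*_c(P)$ over all open $P$ with $S(x)\subset P\subset P_z$. By finiteness, it equals this image when $P$ is small. Define $\mathcal U(x)\subset H^*_c(Q_z)$ likewise. For $\alpha\cdot\beta=1$ put
$$F_{\alpha\beta}=\{x\in V_z;\ \alpha\in\mathcal S(x)\text{ and }\beta\in\mathcal U(x)\}.$$
These finitely many sets are closed in $V_z$, by upper semicontinuity. They contain all crossing points in $V_z$, so they cover $V_z$. If $x,y\in F_{\alpha\beta}$, then $S(x)$ meets $U(y)$, because disjoint neighborhoods of these sets would give $\alpha\cdot\beta=0$. Every point close enough to $z$ lies in some $F_{\alpha\beta}$ containing $z$. Therefore
\begin{equation}\label{bracket}
S(x)\cap U(z)\neq\emptyset\quad\text{and}\quad U(x)\cap S(z)\neq\emptyset\quad\text{for all $x$ near $z$.}
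\end{equation}

Suppose that $f$ is not expansive, and let $F=f\times f$. There are pairs of distinct points at arbitrarily small $D$-distance. By \eqref{asym}, the $\alpha$-limit set or the $\omega$-limit set of such a pair under $F$ is not contained in the diagonal. Limit sets are invariant and internally chain transitive. So there are compact invariant internally chain transitive sets $L_k\subset M\times M$ on which $D\leq1/k$, and points $(x_k,y_k)\in L_k$ with $x_k\neq y_k$. We may assume that $x_k$ and $y_k$ converge to a point $z$. Fix $k\geq1/e$ so large that \eqref{bracket} applies to $x=x_k$ and $y=y_k$, and choose
\begin{align*}
x^-&\in S(x)\cap U(z),& y^-&\in S(y)\cap U(z),\\
x^+&\in U(x)\cap S(z),& y^+&\in U(y)\cap S(z).
\end{align*}
Then $D(x^\pm,y^\pm)\leq3e=c$. The orbit of $(x^-,y^-)$ approaches the diagonal in the past and is asymptotic to that of $(x,y)$ in the future. For $(x^+,y^+)$, past and future are exchanged.

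Given $\delta>0$, take $N$ large and form the following $\delta$-chain of $F$. Follow the orbit of $(x^-,y^-)$ from time $-N$ to time $N-1$, and jump to $F^N(x,y)$. Move inside $L_k$ first to $(x,y)$ and then to $F^{-N}(x,y)$. Then follow the orbit of $(x^+,y^+)$ from time $-N+1$ to time $N$. The two coordinates of this chain are $c$-close throughout and $\delta$-close at both ends, and they pass simultaneously through $x$ and $y$. Since $\delta$ is arbitrary and there are no $c$-diamonds, $x=y$. This is a contradiction.
\end{proof}

We now produce crossing points in each of the two cases of \eqref{dim}.

\begin{proposition}\label{compl}
If $d_s+d_u\leq n$, then every interior point of a box is a crossing point.
\end{proposition}

\begin{proof}
Let $x\in\inte K$, and let $P=\pi_s^{-1}(A')$ and $Q=\pi_u^{-1}(B')$ form an admissible pair with $x\in P\cap Q$. Then $(\pi_s,\pi_u)$ embeds $P\cap Q$ as a closed subset of $A'\times B'$, which has dimension at most $n$ by Lemma \ref{leaf}. Both maps
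$$H^n_c(A'\times B')\to H^n_c(P\cap Q)\to H^n_c(\inte K)$$
are onto, the first by \eqref{onto} and the second because $P\cap Q$ is open and non-empty. By the K\"unneth formula, some product class $a\times b$ has non-zero image. This means that $\pi_s^*a\cdot\pi_u^*b=1$.
\end{proof}

In the second case we use transitivity. We need the following lemma, versions of which are well known for cw-expansive homeomorphisms.

\begin{lemma}\label{big}
If $f$ is transitive, then unstable continua have empty interior, and $S(y)\cap\partial K\neq\emptyset$ for every box $K$ and every $y\in K$.
\end{lemma}

\begin{proof}
An unstable continuum with non-empty interior contains $x$ and $f^j(x)$ for some $x\in T$ and $j>0$. By (K1), $f^j$ is then the identity on the $\alpha$-limit set of $x$, which is $M$. This contradicts Lemma \ref{cw}.

Cover $M$ by finitely many boxes. None of them is unstable, so there is $m$ such that each has one of its first $m$ backward iterates of diameter greater than $e$. For $N\geq m$, let $K'$ be one of these boxes containing $f^N(y)$. Choose a continuum $C_N$ with $y\in C_N\subset f^{-N}(K')$ and $\max_{0\leq i\leq N}\diam f^i(C_N)=e$. By (K2), $\diam C_N>r$. A limit $C$ of the $C_N$ is a stable continuum through $y$ that is not contained in $K$. So the component of $y$ in $C\cap K$ meets $\partial K$.
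\end{proof}

\begin{proposition}\label{codim}
If $f$ is transitive and $\max\{d_s,d_u\}\geq n-1$, then crossing points are dense in the interior of every box.
\end{proposition}

\begin{proof}
By symmetry we assume $d_u\geq n-1$. Compact subsets of $M$ of dimension $n$ have interior points, so $d_u=n-1$ by Lemma \ref{big}. Let $W$ be an unstable continuum of dimension $n-1$. By a theorem of Alexandroff \cite{Al}, a compact subset of $\R^n$ of dimension $n-1$ disconnects some connected open set. So there is a connected open set $G\subset M$ such that $G\setminus W$ is the disjoint union of two non-empty open sets $G_0$ and $G_1$.

Put $E=G\cap\overline{G_0}\cap\overline{G_1}\subset W$. Since $W$ is nowhere dense, the function equal to $i$ on $G_i$ extends to a locally constant function $g\colon G\setminus E\to\Z_2$. It takes both values near every point of $E$. The set $E$ is non-empty because $G$ is connected, and it has no isolated points because $n\geq2$.

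\medskip
\noindent\emph{Step 1: walls.} Let $G'\subset G$ be open and $E_0\subset E\cap G'$ be compact. We claim that the following holds for all large $N$. For every box $K$, every $x\in f^N(E_0)\cap\inte K$ and every open $Q\subset K$ containing $U(x)$, there are
\begin{itemize}
\item a compact set $\Lambda\subset Q\cap f^N(E\cap G')$ on which $\pi_s$ is injective, and
\item a locally constant function $\chi\colon K\setminus\Lambda\to\Z_2$ that takes both values in every neighborhood of $x$.
\end{itemize}
We call $(\Lambda,\chi)$ a \emph{wall} at $x$.

Let $L$ be the component of $x$ in $K\cap f^N(W)$. It is unstable by (K2), so $L\subset U(x)$. By (K1), $f^{-N}(L)\subset G'$ as soon as $N$ exceeds a bound depending only on $E_0$ and $G'$. Choose a clopen subset $L'$ of $K\cap f^N(W)$ with $L\subset L'\subset Q\cap f^N(G')$ and $\diam f^{-i}(L')\leq c$ for $0\leq i\leq N$. Since $f^{-N}(L')\subset W$, it follows from \eqref{asym} that $\pi_s$ is injective on $L'$.

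Put $\Lambda=L'\cap f^N(E)$, which is compact because $E$ is closed in $G$. Take $O\subset K\cap f^N(G')$, open in $K$, with $O\cap f^N(W)=L'$. The function $g\circ f^{-N}$ is locally constant on $O\setminus\Lambda$. Since $H^1(K)=0$, the Mayer--Vietoris sequence of $K=O\cup(K\setminus\Lambda)$ writes it as $\chi+\chi'$, with $\chi$ locally constant on $K\setminus\Lambda$ and $\chi'$ locally constant on $O$. As $\chi'$ is constant near $x$, the pair $(\Lambda,\chi)$ is a wall.

\medskip
\noindent\emph{Step 2: the points $x$ of Step 1 are crossing points.} Let $(P,Q)$ be admissible, with $P=\pi_s^{-1}(A')\supset S(x)$ and $Q\supset U(x)$. Take a wall at $x$ with $\Lambda\subset Q$. The set $O=P\cap Q$ is an $n$-manifold without boundary, and $\Lambda\cap P=\Lambda\cap O$ is closed in it. Let $b\in H^1(K,K\setminus\Lambda)$ be the coboundary of $\chi$. Its restriction to $H^1(O,O\setminus\Lambda)$ is non-zero, because $\chi$ has no locally constant extension near $x$. By Alexander duality \cite[V.6]{Iv}, the cup product followed by evaluation on the fundamental class identifies $H^1(O,O\setminus\Lambda)$ with the dual of $H^{n-1}_c(\Lambda\cap O)$. So some $a\in H^{n-1}_c(\Lambda\cap P)$ pairs non-trivially with $b$.

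The map $\pi_s$ embeds $\Lambda\cap P$ as a closed subset of $A'$, and $\dim A'\leq n-1$ by Lemma \ref{leaf}. By \eqref{onto}, the class $a$ comes from $H^{n-1}_c(A')$. In particular it is the restriction of a class $\alpha\in H^{n-1}_c(P)$. If $\beta$ is the image of $b$ in $H^1(K,K\setminus Q)$, then $\alpha\cdot\beta=1$.

\medskip
\noindent\emph{Step 3: density.} Fix an open set $G'$ that meets $E$ and has closure in $G$. Apply Steps 1 and 2 to the open set $G$ and the compact set $E\cap\overline{G'}$. We get $m$ such that each point of $\bigcup_{N\geq m}f^N(E\cap G')$ is a crossing point of every box containing it in its interior. Let $Z$ be the closure of this union. We must show that $Z=M$, so suppose not. Since $f(Z)\subset Z$, we have $Z\cap T^+=\emptyset$.

Choose an infinite compact set $E_0\subset E\cap G'$, and $m'\geq m$ such that Step 1 holds for $G'$ and $E_0$ whenever $N\geq m'$. Put $E^+=\bigcup_{N\geq m'}f^N(E_0)$. We claim that, for each $z\in M$, the set $E^+\cap V_z$ meets only finitely many classes $U(x)$ of the box $K$ attached to $z$.

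Otherwise, take $x_1,x_2,\dots\in E^+\cap V_z$ in distinct classes, and walls $(\Lambda_k,\chi_k)$ at $x_k$ with
$$\Lambda_k\subset (Z\cap Q_z)\setminus\{x_1,\dots,x_{k-1}\}.$$
The polyhedron $K\setminus Q_z$ has finitely many components, so $\chi_k=\chi_l$ on it for some $k<l$. Let $y\in V_z\cap T$. The continuum $S(y)$ is contained in $T^+$, so it misses both walls. By Lemma \ref{big} it meets $P_z\cap\partial K\subset K\setminus Q_z$. Hence $\chi_k(y)=\chi_l(y)$. But $\chi_l$ is constant near $x_k$, whereas $\chi_k$ takes each value on a non-empty open subset of every neighborhood of $x_k$. This contradicts the density of $T$ and proves the claim.

By compactness of $M$, the set $E^+$ is covered by finitely many unstable continua $W_1,\dots,W_j$. Then $E_0\subset\bigcup_i f^{-N}(W_i)$ for all $N\geq m'$, and (K1) shows that $E_0$ has at most $j$ points. This contradicts the choice of $E_0$.
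\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Since $M$ is connected and $\Omega(f)=M$, the homeomorphism is chain transitive, and shadowing makes it transitive. So (1) implies (2) and (3), and (2) implies (4). Assume (3) or (4). By Lemma \ref{diamonds}, $f$ has no $c$-diamonds for some $c>0$. If \eqref{dim} holds, then $f$ is expansive by Propositions \ref{exp}, \ref{compl} and \ref{codim}. For $n\leq4$ condition \eqref{dim} always holds, because $d_s,d_u\leq n-2$ implies $d_s+d_u\leq2n-4\leq n$.

Hyperbolic toral automorphisms are expansive, and the converse for $n\leq3$ now follows from known results. Hiraide proved that an expansive homeomorphism with shadowing of a closed surface \cite{H1}, or of a torus of any dimension \cite{H2}, is conjugate to a hyperbolic toral automorphism. So it remains to see that $M$ is a torus when $n=3$ and $f$ is expansive.

In this case $f$ has local product structure and is mixing, so it has periodic specification and the periodic points of odd period are dense \cite{AH}. Near such a point, $M$ is the product of open pieces of the local stable and unstable sets, and the return map is the product of its two restrictions. Factors of a manifold are generalized manifolds whose dimensions add up, and generalized manifolds of dimension at most two are manifolds \cite[V.16]{Br}. Neither factor is trivial, by Lemma \ref{big} for $f$ and $f^{-1}$, so they are manifolds of dimensions one and two.

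The square of the return map preserves the local orientation of both factors, and the periodic point is attracting on one and repelling on the other. By Ker\'ekj\'art\'o's theorem on contractions of the plane \cite{Ke}, this square is locally conjugate to $(x,y)\mapsto(x/2,2y)$. Thus $f^2$ has a dense set of topologically hyperbolic periodic points of codimension one. By the main result of \cite{ABP}, a closed manifold of dimension at least three carrying an expansive homeomorphism with this property is a torus.
\end{proof}

We finish with the proof of Theorem \ref{C}. We use the elementary fact that mixing and shadowing pass to inverse limits with surjective bonding maps (see \cite{GM,Kaw} for this way of constructing systems with shadowing).

\begin{example}\label{example}
For $k\geq1$, let the letters $\mathtt0,\mathtt1,\mathtt2$ act on the set of states
$$R_k=\{*\}\cup(\{0,\dots,k\}\times\Z_2)$$
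as follows:
\begin{itemize}
\item $\mathtt0$ sends every state to $*$;
\item $\mathtt1$ sends $(k,t)$ to $(0,t+1)$, and every other state to $(0,0)$;
\item $\mathtt2$ sends $(j,t)$ to $(j+1,t)$ if $j<k$, and every other state to $*$.
\end{itemize}
A \emph{run} over a word $(w_i)$ is a sequence of states with $q_{i+1}=w_i(q_i)$. Each of the blocks $\mathtt0$, $\mathtt2^{k+1}$ and $\mathtt1\mathtt2^j\mathtt1$ with $j\neq k$ sends all states to a single one. So a left-infinite word has only one run in $R_k$, unless it has a left tail that is periodic with block $\mathtt1\mathtt2^k$. In that case it has two runs.

Let $R^m\subset R_1\times\dots\times R_m$ be the set of states that can be reached from $(*,\dots,*)$, where $R^0$ is a point, and let $R=\varprojlim R^m$. A left-infinite word is exceptional for at most one $k$, so it has at most two runs in $R$. The periodic word with block $\mathtt1\mathtt2^k$ does have two runs in $R$, and they differ only in the $k$-th coordinate. Indeed, for $i\geq1$ the block $(\mathtt1\mathtt2^k)^i\mathtt1$ sends $(*,*,\dots)$ to the state whose $k$-th coordinate is $(0,i\bmod2)$ and whose other coordinates are $(0,0)$.

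Let $X_m$ be the shift of bi-infinite words together with their runs in $R^m$. It is the edge shift of a strongly connected graph with a loop, so it is mixing and has the shadowing property. The projections $X_{m+1}\to X_m$ are onto, because finite runs lift. Hence the shift on the Cantor set $X=\varprojlim X_m$ is mixing and has the shadowing property. It is $2$-expansive, because its projection to the full shift $X_0$ is at most two-to-one. It is not expansive, because for every $k$ two distinct points have the same image in $X_{k-1}$, and the diameters of the fibers of $X\to X_{k-1}$ tend to zero.

To obtain a continuum, let $Y_m$ be a wedge of oriented circles of length one indexed by $R^m$. Let $g_m\colon Y_m\to Y_m$ wrap the circle $q$, with slope four, around the circles $\mathtt0(q),\mathtt1(q),\mathtt2(q),\mathtt0(q)$ in this order. This map is expanding and has a primitive transition matrix. It sends a neighborhood of the vertex onto an arc, since $\mathtt0(q)$ does not depend on $q$. So $X'_m=\varprojlim(Y_m,g_m)$ is a Williams solenoid \cite{Wil}. It is a one-dimensional continuum and a mixing Smale space \cite{Wie}, and in particular it is expansive and has the shadowing property. The projections $R^{m+1}\to R^m$ induce surjective bonding maps. Therefore $X'=\varprojlim X'_m$ is a one-dimensional continuum with a mixing homeomorphism that has the shadowing property.

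The space $X'_0$ is the solenoid of $t\mapsto4t$ on $\R/\Z$. Its point $(0,0,\dots)$ has a single preimage in $X'$. For any other point $(t_0,t_1,\dots)$ and all large $i$, the coordinate $t_i$ is interior to one of the four quarters of the circle, which carry the letters $\mathtt0,\mathtt1,\mathtt2,\mathtt0$. The preimages of the point correspond to the runs in $R$ over the resulting left-infinite word. So $X'\to X'_0$ is at most two-to-one, and the system on $X'$ is $2$-expansive. The periodic point with block $\mathtt1\mathtt2^k$ has two preimages with the same image in $X'_{k-1}$. As before, the system is not expansive.
\end{example}

\begin{thebibliography}{99}

\bibitem{Al} P. Alexandroff, \emph{Dimensionstheorie. Ein Beitrag zur Geometrie der abgeschlossenen Mengen}, Math. Ann. 106 (1932), 161--238.

\bibitem{AH} N. Aoki, K. Hiraide, \emph{Topological Theory of Dynamical Systems}, North-Holland, 1994.

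\bibitem{ACOS} R. Arruda, B. Carvalho, P. Oprocha, A. Sarmiento, \emph{Continuum-wise hyperbolicity is exactly the pseudo-Anosov dynamics with spine singularities}, arXiv:2606.11943.

\bibitem{ABP} A. Artigue, J. Brum, R. Potrie, \emph{Local product structure for expansive homeomorphisms}, Topology Appl. 156 (2009), 674--685.

\bibitem{ACCV1} A. Artigue, B. Carvalho, W. Cordeiro, J. Vieitez, \emph{Beyond topological hyperbolicity: the L-shadowing property}, J. Differential Equations 268 (2020), 3057--3080.

\bibitem{ACCV2} A. Artigue, B. Carvalho, W. Cordeiro, J. Vieitez, \emph{Countably and entropy expansive homeomorphisms with the shadowing property}, Proc. Amer. Math. Soc. 150 (2022), 3369--3378; arXiv:1906.08831.

\bibitem{BD} G. Bell, A. Dranishnikov, \emph{On asymptotic dimension of groups}, Algebr. Geom. Topol. 1 (2001), 57--71.

\bibitem{Bo} R. Bowen, \emph{Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

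\bibitem{Br} G. Bredon, \emph{Sheaf Theory}, 2nd ed., Springer, 1997.

\bibitem{CC} B. Carvalho, W. Cordeiro, \emph{N-expansive homeomorphisms with the shadowing property}, J. Differential Equations 261 (2016), 3734--3755; arXiv:1604.00704.

\bibitem{Fr} D. Fried, \emph{Finitely presented dynamical systems}, Ergodic Theory Dynam. Systems 7 (1987), 489--507.

\bibitem{GM} C. Good, J. Meddaugh, \emph{Shifts of finite type as fundamental objects in the theory of shadowing}, Invent. Math. 220 (2020), 715--736.

\bibitem{H1} K. Hiraide, \emph{Expansive homeomorphisms with the pseudo-orbit tracing property on compact surfaces}, J. Math. Soc. Japan 40 (1988), 123--137.

\bibitem{H2} K. Hiraide, \emph{Expansive homeomorphisms with the pseudo-orbit tracing property of $n$-tori}, J. Math. Soc. Japan 41 (1989), 357--389.

\bibitem{Iv} B. Iversen, \emph{Cohomology of Sheaves}, Springer, 1986.

\bibitem{Kato} H. Kato, \emph{Continuum-wise expansive homeomorphisms}, Canad. J. Math. 45 (1993), 576--598.

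\bibitem{Kaw} N. Kawaguchi, \emph{Some results on shadowing and local entropy properties of dynamical systems}, arXiv:2309.13290.

\bibitem{Ke} B. Ker\'ekj\'art\'o, \emph{Sur le caract\`ere topologique des repr\'esentations conformes}, C. R. Acad. Sci. Paris 198 (1934), 317--320.

\bibitem{LM} D. Lind, B. Marcus, \emph{An Introduction to Symbolic Dynamics and Coding}, Cambridge University Press, 1995.

\bibitem{Ma} R. Ma\~n\'e, \emph{Expansive homeomorphisms and topological dimension}, Trans. Amer. Math. Soc. 252 (1979), 313--319.

\bibitem{V} J. Vieitez, \emph{Expansive homeomorphisms and hyperbolic diffeomorphisms on 3-manifolds}, Ergodic Theory Dynam. Systems 16 (1996), 591--622.

\bibitem{Wie} S. Wieler, \emph{Smale spaces via inverse limits}, Ergodic Theory Dynam. Systems 34 (2014), 2066--2092.

\bibitem{Wil} R. F. Williams, \emph{One-dimensional non-wandering sets}, Topology 6 (1967), 473--487.

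\end{thebibliography}

\end{document}
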